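# Exact Magnetic Scaling of Two Ising Models Coupled to 2-Dimensional Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the integrated spin correlation functions of two critical Ising models on a self-dual dynamical planar lattice. We prove that the susceptibility on lattices of size $N$ grows as $N^{1/2}(\ln N)^{3/2}$, the law conjectured by Bowick, Falcioni, Harris and Marinari, and we find its amplitude and its expansion in $1/\ln N$. We also obtain the limits of the Binder cumulant and of the correlation between the squared magnetizations of the two species. The overlap of the species has exponent $1/3$, rather than the value $1-1/\sqrt2$ predicted for decoupled Ising models.

## 1 Introduction

The KPZ formula [1] predicts the exponents of conformal matter with central charge $c\le1$ on a fluctuating surface. For one Ising model it can be checked against an exact solution [2]. At $c=1$ the solved matrix models show that the power laws acquire logarithms [3]. Two Ising models on a common dynamical lattice also have $c=1$, but this system has mainly been studied by series expansions [4] and simulations [5, 6].

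Bowick, Falcioni, Harris and Marinari [6] conjectured that the logarithms of the Gaussian theory carry over to the Ising spins. This gives $\chi_N\sim N^{1/2}(\ln N)^{3/2}$ for the susceptibility. Their percolation data supported the logarithms. Their spin data gave effective exponents of $0.73$–$0.75$ and were limited by the unknown critical temperature. They also observed small correlations between the two species.

A related model, the six-vertex model on a random lattice, was solved by Zinn-Justin [7] and Kostov [8]. Elvey Price and Zinn-Justin [9] corrected Kostov's solution and made it rigorous, and Bousquet-Mélou and Elvey Price [10] refined it. These works give the partition function and certain disc amplitudes. They do not give the correlations of a single Ising spin, which is not a local function of the six-vertex variables. To our knowledge no exact result for these correlations has appeared.

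Here we compute the integrated two- and four-spin functions and prove their large-$N$ behavior. We use general planar maps on the sphere, for which duality fixes the critical temperature, whereas [6] used triangulations of the torus. The main step is an identity that converts Kostov's disc amplitude into that of a spin cluster.

Section 2 defines the model and recalls the scaling predictions. Section 3 states and derives the results. Section 4 discusses what they imply for simulations and what remains open.

## 2 Theoretical Predictions

Let $G$ run over planar maps with $N$ edges, with loops and multiple edges allowed. Let $V$ be the number of vertices. Each vertex carries two spins, and

$$
Z_N=\sum_G\frac{2^{-V}}{|\mathrm{Aut}\,G|}\sum_{\sigma^1,\sigma^2}\exp\Big(\beta\sum_{\langle ij\rangle}(\sigma^1_i\sigma^1_j+\sigma^2_i\sigma^2_j)\Big),\qquad \sinh2\beta=1. \tag{1}
$$

On a given $G$ the two species are independent. The factor $2^{-V}$ makes the ensemble self-dual, as we shall see, so that $\langle V\rangle=(N+2)/2$.

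Write $M_a=\sum_i\sigma_i^a$, let $s_i=\sigma_i^1\sigma_i^2$ be the overlap, and let $d_i$ be the degree of $i$. The spin and overlap susceptibilities are

$$
\chi_N=\frac{\langle M_1^2\rangle}{\langle V\rangle},\qquad 
\chi^s_N=\frac1{2N}\Big\langle\sum_{i,j}d_i\,s_is_j\Big\rangle . \tag{2}
$$

### 2.1 Scaling at $c=1$

At $c=1$ a weight $\Delta^0$ is dressed to $\Delta=\sqrt{\Delta^0}$. The hypothesis of [6] is that correlation functions scale as powers of a variable $\eta$, related to the cosmological constant by $\mu\propto-\eta\ln\eta$ at leading order. On the sphere a two-point function then has the singularity $\eta^{2\Delta}$, and the partition function has $\eta^2\ln\eta$. The corresponding susceptibility scales as

$$
N^{1-2\Delta}(\ln N)^{2-2\Delta}. \tag{3}
$$

This is the same leading law that [6] obtains on the torus. For a spin, $\Delta^0=1/16$ and $1-2\Delta=1/2$. For the overlap of two decoupled Ising models, $\Delta^0=1/8$ and $1-2\Delta=1-1/\sqrt2\approx0.293$. None of these predictions is used in the derivation below.

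## 3 Exact Solution and Results

Let $L$ be the positive solution of $e^L=8N(1+L)$, so that $L=\ln N+\ln\ln N+\ln8+o(1)$. We prove that, as $N\to\infty$,

$$
\chi_N=\frac{\sqrt2}{3\pi^{5/2}}\,N^{1/2}L^{3/2}\Big(1+\frac{b_1}{L}+\frac{b_2}{L^2}+\cdots\Big),\qquad b_1=\frac{3\gamma_E-1}{2}-\ln2 . \tag{4}
$$

Here $\gamma_E$ is Euler's constant, and the series is asymptotic to all orders. We also prove

$$
\chi^s_N\simeq\frac{2(1+\sqrt2)}{9\pi\,\Gamma(1/3)}\,N^{1/3}L^{4/3}, \tag{5}
$$

$$
\frac{\langle M_1^4\rangle}{\langle M_1^2\rangle^2}\simeq\frac{17\pi}{24},\qquad
\frac{\langle M_1^2M_2^2\rangle}{\langle M_1^2\rangle^2}\simeq\frac{3\pi}{8}, \tag{6}
$$

with relative errors $O(1/\ln N)$.

Throughout, $t$ is the fugacity conjugate to $N$, and

$$
w=\sqrt2,\qquad \alpha=3\pi/8,\qquad \lambda=ie^{-i\alpha},\qquad \lambda^2+\lambda^{-2}=w .
$$

In sections 3.2–3.5 we take $t>0$ small. All sums then converge, because the number of maps grows only exponentially.

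### 3.1 Heights and clusters

We use the known relation between the Ashkin–Teller and six-vertex models, in its cluster form [11].

The weight of an edge in (1) is $1$ if $s_i\ne s_j$, and $(w-1)+2\delta_{\sigma_i^1\sigma_j^1}$ if $s_i=s_j$. Call the edge *open* when the term $2\delta$ is chosen, and closed otherwise. The *clusters* $C$ are the components of the open edges. Given $s$ and the open edges, $\sigma^1$ is an independent uniform sign on each cluster.

Let $k$ be the number of clusters and $k^*$ the number of components formed by the duals of the closed edges. Euler's relation gives $2^{-V}2^{\#\text{open}}2^{k}=2^{k^*-1}$. We generate the factor $2^{k^*}$ by placing a sign $s^*$ on each dual component.

Join each vertex of $G$ to its incident faces. This gives a quadrangulation with one quadrangle for each edge of $G$. Across a quadrangle at most one of $s,s^*$ changes. Hence there is an integer height $h$, changing by $\pm1$ along the sides of quadrangles, with $s=i^h$ on vertices and $s^*=i^{h-1}$ on faces.

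Call a quadrangle *flat* if it carries only two heights. A flat quadrangle has weight $1+(w-1)=w$, and every other quadrangle has weight $1$. The remaining factor $1/2$ means that heights are counted modulo $2\mathbb Z$. The shift $h\to h+1$ exchanges $G$ and its dual, which proves self-duality.

Let $Q_N$ be the total weight of these quadrangulations rooted on an edge from height $0$ to height $1$. Then $Z_N=Q_N/N$, and we set $Q_0=1$. Let $T_h(t)$ count those with a root edge from $h$ to $h+1$ and a marked vertex at height $0$. Define

$$
U=\sum_hT_h,\qquad P=\sum_h\cos\frac{\pi h}{2}\,T_h,\qquad
S=\sum_NZ_N\Big\langle\sum_C|C|(|C|-1)\Big\rangle t^N .
$$

A subscript $N$ denotes the coefficient of $t^N$. We have $U_N=(N+2)Q_N$ and

$$
\chi_N=1+\frac{2NS_N}{U_N},\qquad \chi_N^s=\frac{P_N}{Q_N}. \tag{7}
$$

Moreover $P_N\ge0$, because $\langle s_is_j\rangle_G=\langle\sigma^1_i\sigma^1_j\rangle_G^2$.

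Averaging over the cluster signs gives

$$
\begin{aligned}
\langle M_1^4\rangle&=\Big\langle\sum_C|C|^4+3\sum_{C\ne C'}|C|^2|C'|^2\Big\rangle,\\
\langle M_1^2M_2^2\rangle&=\Big\langle\sum_C|C|^4+\sum_{C\ne C'}(1+2s_Cs_{C'})|C|^2|C'|^2\Big\rangle .
\end{aligned}\tag{8}
$$

### 3.2 The six-vertex disc amplitude

A *disc* has a rooted outer face whose vertices all have the same height. Its inner faces are quadrangles, together with triangles that have their base on the boundary and their apex one unit higher or lower.

Cut each quadrangle along a horizontal diagonal, that is, one joining equal heights. A flat quadrangle can be cut in two ways. Give the base of each triangle the type $+$ or $-$ according as its apex is higher or lower. Give each boundary side a prescribed type $+$, $-$ or $\circ$.

A horizontal edge glues two sides. Its weight is $t\lambda^2$ if both are $+$, $t\lambda^{-2}$ if both are $-$, and $t$ otherwise. This reproduces the weights $tw$ and $t$ of the quadrangles. Let $\mathcal D(\cdot)$ be the total weight of discs with a given word of boundary types, and put

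$$
W_k=\lambda^{-k}\mathcal D(+^k)=\lambda^k\mathcal D(-^k),\qquad W(x)=\sum_{k\ge0}W_kx^{-k-1}.
$$

The horizontal edges connected to the boundary form a planar map. Each of its inner faces is lined by a ring of triangles enclosing another disc, so all sides of the face have the same type. A $+$ face of degree $r$ has weight $\omega_r=\sum_l\binom{r+l-1}{l}\lambda^{-l}W_l$. Thus, with $x=y/\lambda$ and $x'=\lambda(1-y)$,

$$
Y(y):=\sum_{k\ge0}\mathcal D(+^k)y^{-k-1}+\sum_{r\ge1}\omega_ry^{r-1}=\lambda^{-1}W(x)+\lambda W(x'). \tag{9}
$$

We now quote the solution of [8], in the form proved in sections 3 and 4 of [9]. The function $W$ is analytic off a real interval $I$, on which

$$
W(x+i0)+W(x-i0)+\lambda^2W(\lambda-\lambda^2x)+\lambda^{-2}W(\lambda^{-1}-\lambda^{-2}x)=x/t. \tag{10}
$$

Define $\nu$ by $x=\frac1{2\sin\alpha}-e^{i\alpha}\nu$, so that $x'=\frac1{2\sin\alpha}-e^{-i\alpha}\nu$. Let $q=e^{2\pi i\tau}=e^{-\epsilon}$. Our theta functions follow the convention $\theta_3(v)=\sum_n q^{n^2/2}e^{2inv}$. The nome is fixed by

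$$
t=\frac{1}{2(2+w)}\frac{dA^{-1}}{d\epsilon},\qquad A=\tan\alpha\,\frac{\theta_1'(\alpha)}{\theta_1(\alpha)} , \tag{11}
$$

which is the formula of [9] rewritten with the heat equation. The map

$$
\nu(u)=\nu_0\frac{\theta_1(u+\alpha)}{\theta_1(u)},\qquad \nu_0=\frac{\cot\alpha}{2}\,\frac{\theta_1'(0)}{\theta_1'(\alpha)},
$$

sends the strip $|\mathrm{Im}\,u|<\epsilon/4$, taken modulo $\pi$, conformally onto the sphere with two slits. The upper edge gives the slit $x\in I$, and the lower edge gives $x'\in I$. Finally,

$$
\nu Y+\frac{\nu^2}{2t\sin2\alpha}-\frac{\nu}{4t\sin^2\alpha}
$$

is an elliptic function of $u$ whose only pole is a double pole at $u=0$. This ends the quoted result.

The elliptic function is even and vanishes at $u=-\alpha$, so it is a multiple of $\nu(u)\nu(-u)$. Comparing the poles gives

$$
2t\sin2\alpha\;Y=\cot\alpha-\nu(u)-\nu(-u). \tag{12}
$$

### 3.3 The spin cluster

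Take a disc at height $0$ whose boundary sides all have type $\circ$, and regard its boundary edges as open. The cluster containing the boundary is a planar map with weight $t$ per edge. Its faces are filled independently, with weights depending only on their degrees, as in the gasket decomposition of [12]. Hence $\mathcal D(\circ^k)$ is the disc amplitude of a one-matrix model that counts spin clusters. We can find it without knowing its face weights.

Put $\kappa=t(\lambda^2-1)$ and $X(y)=y-\kappa Y(y)$. We claim that

$$
\mathcal D(\circ^k)=-\frac{1}{\kappa(k+1)}\oint\frac{dy}{2\pi i}\,X^{k+1}=\oint\frac{dX}{2\pi i}\,X^kY, \tag{13}
$$

where the contour is $|y|=1/4$. This is a combinatorial version of Matytsin's Burgers flow [13].

To prove it, compare the boundary words $+^{j+1}\circ^k$ and $+^j\circ^{k+1}$. They differ in one side. The weight of the edge at that side changes, by $\kappa$, only when its partner has type $+$. The partner lies either on the boundary or on a $+$ face. Deleting the edge gives

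$$
\mathcal D(+^{j+1}\circ^k)-\mathcal D(+^j\circ^{k+1})
=\kappa\sum_{i=0}^{j-1}\mathcal D(+^i)\,\mathcal D(+^{j-1-i}\circ^k)+\kappa\sum_r\omega_r\,\mathcal D(+^{j+r-1}\circ^k).
$$

Let $H_k=\sum_j\mathcal D(+^j\circ^k)y^{-j-1}$, and let $[\;]_-$ keep the negative powers of $y$. The recursion becomes

$$
H_{k+1}=[XH_k]_-,\qquad H_0=-\kappa^{-1}[X]_- .
$$

Thus $-\kappa\,\mathcal D(\circ^k)$ is a sum over sequences of $k+1$ monomials of $X$. Their exponents must total $-1$ and have all partial sums negative. By the cycle lemma [14], every integer sequence with total $-1$ has exactly one cyclic shift with this property. This proves the first equality in (13). The second follows by integration by parts.

The argument does not depend on how the $+$ faces are filled, or on what other faces are present. It therefore remains valid after the insertion of a marked vertex or a second boundary. The first-order variation is

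$$
\delta\mathcal D(\circ^k)=\oint\frac{dy}{2\pi i}\,X^k\,\delta Y . \tag{14}
$$

Now move the contour in (13) to the upper edge $u=v+\frac\pi2+\frac{\pi\tau}2$, with $v$ real. There

$$
\nu(\pm u)=\nu_0e^{\mp i\alpha}\varphi(\pm v),\qquad \varphi(v)=\frac{\theta_3(v+\alpha)}{\theta_3(v)} .
$$

By (12), $X$ becomes the real even function

$$
m(v)=\frac1{2\sin^2\alpha}-\frac{\nu_0}{2\sin\alpha}\big[\varphi(v)+\varphi(-v)\big]. \tag{15}
$$

Only the odd part of $Y$ contributes to (13). The $\mathcal D(\circ^k)$ are therefore the moments of the density

$$
\varrho(m(v))=\frac{\nu_0}{4\pi t\cos\alpha}\big[\varphi(-v)-\varphi(v)\big],\qquad 0\le v\le\frac\pi2 . \tag{16}
$$

Its support has endpoints $m_+=m(0)$ and $m_-=m(\pi/2)$.

We need three standard formulae for a one-cut one-matrix model [15]. Give each vertex a weight $p$, hold the face weights fixed, and let a dot denote $\partial_p$ at $p=1$. Put

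$$
R=\tfrac14(m_+-m_-),\qquad m=\tfrac12(m_++m_-)+2R\cos\psi,\qquad f(m)=\sum_n\tilde f_ne^{in\psi}.
$$

The density, the planar free energy $F$ and the cylinder amplitude $\tilde B$ satisfy

$$
\partial_p\varrho=\frac{1}{\pi\sqrt{(m_+-m)(m-m_-)}},\qquad
\partial_p^2F=\ln\frac{R^2}{tp},\qquad
\tilde B(f,g)=\sum_{n\ge1}n\tilde f_n\tilde g_n . \tag{17}
$$

Here a polynomial $f$ weights a boundary, with $m^k$ standing for perimeter $k$.

Since $\ddot F$ counts clusters with two distinct marked vertices, the spin correlation function is

$$
\boxed{\;S=\ln\frac{R^2}{t},\qquad R=\frac{\nu_0}{4\sin\alpha}\left(\frac{\theta_4(\alpha)}{\theta_4(0)}-\frac{\theta_3(\alpha)}{\theta_3(0)}\right).\;} \tag{18}
$$

Expanding gives $S=2t+10(1+w)t^2+\cdots$, which agrees with a direct count of the maps with one and two edges.

### 3.4 Insertions

Insert at height $0$ either a marked vertex or a second boundary of type $\pm$. Weight such a boundary by a polynomial $g(x)$, with the normalization of $W_k$. Let $\delta W_h$ be the resulting variation for a disc at height $h$.

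Linearizing the one-cut loop equation gives (10) with $\delta W_h,\delta W_{h+1},\delta W_{h-1}$ in place of the three kinds of term on the left. The right side is $0$ for a marked vertex and $-\delta_{h0}\,g'(x)$ for a boundary. The variations have at most inverse square-root singularities at the ends of $I$.

On a copy of the strip define

$$
\Omega_h=\delta W_h(x)\,dx-\delta W_{h+1}(x')\,dx' .
$$

Glue the upper edge of strip $h$ to the lower edge of strip $h-1$. This produces an infinite cylinder with coordinate $\hat u=u-h\pi\tau$. The linearized equation says that $\Omega_h-\Omega_{h-1}=-\delta_{h0}\,dg$ on the common edge.

A disc at height $h$ needs at least $|h|-1$ horizontal edges to reach the insertion. The glued differential $\Omega$ therefore decays at both ends of the cylinder, and it is determined by its poles and jumps.

**A marked vertex.** Here $\delta W_h\sim\delta_{h0}/x$ at infinity, so

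$$
\Omega=[\cot(\hat u-\pi\tau)-\cot\hat u]\,d\hat u .
$$

A disc of perimeter one is a triangle around a digon. Hence the coefficient of $x^{-2}$ in $\delta W_h$ is $t(\lambda T_h+\lambda^{-1}T_{h-1})$. Using $\nu=\frac1{2Au}+\frac12\cot\alpha+O(u)$, we find for $h\ge0$

$$
\frac{\Omega_h}{du}=\delta_{h0}\Big(iA-\frac1u\Big)-2iAt\,(wT_h+T_{h-1}+T_{h+1})+O(u).
$$

Comparison of the two expressions gives

$$
At\,(wT_h+T_{h-1}+T_{h+1})=e_h-e_{h+1},\qquad e_0=\frac{A-1}2,\quad e_h=\frac{q^h}{1-q^h}\ \ (h\ge1).
$$

Reflection of the heights gives $T_{-1-h}=T_h$. Let $\Theta(q)=\sum_nq^{n^2}$, so that $\Theta(q)^2=1+4(e_1-e_3+e_5-\cdots)$. Summing over $h$ with the weights $1$ and $\cos(\pi h/2)$ yields

$$
(2+w)\,tU=1-\frac1A,\qquad 2w\,tP=1-\frac{\Theta(q)^2}{A}. \tag{19}
$$

**A second boundary.** On the circle at height $h$ use the coordinate $z_h=e^{2iv}$, so that $z_h=q^hz_0$. Write $g(x)=\sum_ng_nz_0^n$. Then $\Omega=d\sum_{n>0}g_nz_0^n$ on the strips $h<0$. On the strip $h=0$ it is the same expression minus $dg$.

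We have $\delta Y\,dy=\Omega_h$, with one exception. An inserted boundary of type $+$ is itself a $+$ face, so it adds $dg$ at $h=0$.

Now let a $\circ$ boundary carry the weight $f(m(v))=\sum_nf_ne^{2inv}$, where $f_{-n}=f_n$. By (14), its cylinder amplitude with a boundary $g$ lying $h$ units higher is

$$
\sum_{n\ge1}n\,q^{nh}f_ng_n . \tag{20}
$$

This holds for $h\ge0$ if the second boundary has type $+$, and for $h\ge1$ if it has type $-$.

Next regard the $\circ$ boundary as the insertion, at height $0$. For $h\ge0$, the two terms of $\delta Y\,dy$ involve a $+$ boundary at height $h$ and a $-$ boundary at height $h+1$. So (20) gives all the moments of $\delta Y\,dy$ around both slits. They equal the moments of $-d\sum_{n>0}f_nz_0^{-n}$. The difference of the two differentials is thus holomorphic on the whole $\nu$-sphere, and it vanishes.

A second use of (14) gives the amplitude for two $\circ$ boundaries with height difference $h$:

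$$
B_h(f,g)=\sum_{n\ge1}n\,q^{n|h|}f_ng_n . \tag{21}
$$

Here both sets of Fourier coefficients are taken after composition with $m(v)$.

### 3.5 Four spins

Let $F_4$ count configurations with four distinct marked vertices in one cluster. For even $h$, let $F_{22}(h)$ count those with two distinct marked vertices in each of two different clusters at height difference $h$. All marks are ordered.

By (17), $F_4=2\partial_p^2\ln R+1$. To evaluate this, write $\pi\varrho=a_1r^{1/2}+a_3r^{3/2}+\cdots$ with $r=m_+-m$. Matching powers of $r$ in the first formula of (17) gives

$$
\dot m_+=\frac1{a_1\sqrt R},\qquad
\ddot m_+=\Big(\frac{3a_3}{2a_1}-\frac1{16R}\Big)\dot m_+^2-\frac{\dot m_+\dot R}{2R}. \tag{22}
$$

The mirror formulae hold at $m_-$.

For $F_{22}$, cut an annulus along the clusters of its two boundaries. If these clusters coincide we obtain $\tilde B$. Otherwise a face of one cluster, of degree $k$, is joined to a face of the other, of degree $l$. Let $C^h_{kl}$ be the weight of the region between them. Then

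$$
\begin{aligned}
B_h(f,g)-\delta_{h0}\tilde B(f,g)&=\sum_{k,l}\tilde B(f,m^k)\,C^h_{kl}\,\tilde B(m^l,g),\\
F_{22}(h)&=\sum_{k,l}\ddot{\mathcal D}(\circ^k)\,C^h_{kl}\,\ddot{\mathcal D}(\circ^l).
\end{aligned}\tag{23}
$$

By (17), $\partial_p\int f\varrho\,dm=\tilde f_0$. Differentiating once more gives

$$
\partial_p^2\!\int f\varrho\,dm=\frac1{2R}\sum_{n\ge1}n\tilde f_n\big(\dot m_+-(-1)^n\dot m_-\big)=\tilde B(f,f_*),
$$

where $f_*=\frac\pi R[\dot m_+\delta(\psi)-\dot m_-\delta(\psi-\pi)]$.

Thus $F_{22}(h)$ is the first line of (23) at $f=g=f_*$. The substitution is justified by approximating $f_*$ by polynomials, since both sides have smooth kernels. In the angle $a=2v$, with measure $da/2\pi$, the kernel on the left is

$$
K_h=\sum_{n\ge1}nq^{n|h|}\cos n(a-a')\quad(h\ne0),\qquad
K_0=\frac{\psi'(a)\psi'(a')}{4\sin^2\frac{\psi(a)-\psi(a')}2}-\frac1{4\sin^2\frac{a-a'}2}.
$$

Put $c_+=\dot m_+/(2R\psi'(0))$ and $c_-=-\dot m_-/(2R\psi'(\pi))$. The result is

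$$
F_{22}(h)=c_+^2K_h(0,0)+2c_+c_-K_h(0,\pi)+c_-^2K_h(\pi,\pi). \tag{24}
$$

On the diagonal, $K_0=\frac16\{\psi,a\}+\frac1{12}(\psi'^2-1)$, where the braces denote the Schwarzian derivative.

### 3.6 The critical point

Put $\ell=2\pi/\epsilon$ and $\eta=e^{-\Lambda}=e^{-3\pi\ell/4}$. Jacobi's imaginary transformation reads

$$
\theta_3(v)=\sqrt\ell\,\sum_{n\in\mathbb Z}e^{-\ell(v-\pi n)^2/\pi}.
$$

For $\theta_4$ the sum runs over half-integers, and for $\theta_1$ it also has alternating signs. As $q\to1$ this gives

$$
\begin{aligned}
A^{-1}&=3\pi(\sqrt2-1)\,\Lambda^{-1}\big(1-8\eta+O(\eta^{5/3})\big),\\
\Theta^2/A&=2(\sqrt2-1)\big(1+4\eta^{2/3}+O(\eta)\big),\\
R&=R_c\big(1-2\eta^{1/2}+O(\eta^{5/6})\big),\qquad R_c=\frac{\cot\alpha}{2\sin\alpha}.
\end{aligned}\tag{25}
$$

These expansions can be differentiated, and they hold for complex $\Lambda$ with bounded imaginary part. Equation (11) then gives

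$$
t_c=\frac1{\pi(4+3\sqrt2)},\qquad \mu:=1-\frac t{t_c}=8\eta(1+\Lambda)+O(\Lambda\eta^{5/3}). \tag{26}
$$

This has the form postulated in [6]. It can be inverted by iteration for small $\mu$ with $|\arg\mu|<\pi$.

To extract coefficients we must show that $t_c$ is the only singularity of $q(t)$ in $|t|\le t_c$. Let $j=\sqrt2\,\Theta(q)/\Theta(q^2)$. The classical Lambert series for $\Theta(q)\Theta(q^2)$ and $\Theta(q^2)^2$ give

$$
A=(1+\sqrt2)\,\Theta(q^2)^2\,(j-1).
$$

By Landen's transformation, $j^2/2-1$ is the elliptic modulus of nome $q^2$. For $0<|q|<1$ this modulus avoids $0$ and $\pm1$ and has nonzero derivative. Hence $\Pi=j(j^2-2)(4-j^2)$ and $dj/dq$ do not vanish there.

The periods $\Theta(q^2)^2$ and $\epsilon\,\Theta(q^2)^2$ solve Legendre's equation. In the variable $j$ this equation is $\mathcal Lf:=(\Pi f')'-4j(j^2-2)f=0$. It follows that, for any $f(j)$,

$$
\frac{d^2}{d\epsilon^2}\frac{f}{\Theta(q^2)^2}=\frac{(dj/d\epsilon)^2}{\Theta(q^2)^2\,\Pi}\,\mathcal Lf .
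$$

A direct computation gives

$$
\mathcal L\frac1{j-1}=-\frac{(2-j)^2(j+1)(j^2+2)}{(j-1)^3}.
$$

So $dt/dq$ vanishes only where $j=-1$ or $j=\pm i\sqrt2$. For $0<q<1$ we have $\sqrt2<j<2$, and $t$ increases from $0$ to $t_c$.

Equations (11) and (19) imply

$$
\ln\frac qt=\sum_{N\ge1}\frac{N+1}{2N}\,U_Nt^N .
$$

Thus $q(t)$ has positive coefficients. By Pringsheim's theorem its radius of convergence is $t_c$. Since $q(t_c)=1$, we have $|q|<1$ at every other point of the closed disc.

Because $P_N\ge0$, equations (19) and (25) give $|2wtP|\le3-2\sqrt2$ on that disc. Substituting $\Theta^2/A=(\sqrt2-1)j^2/(2j-2)$, we find that $j\neq1$ and

$$
\mathrm{Re}\,\frac{j^2}{2j-2}\ge2 .
$$

At the three zeros of $dt/dq$ this real part is $-1/4$ or $1/3$, so none of them is reached. Therefore $q(t)$ continues analytically through every point of $|t|=t_c$ other than $t_c$.

The same is true of $U$ and $P$. It is also true of $S$, because $e^S$ is meromorphic in $q$ and $S$ is bounded on the closed disc.

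### 3.7 Large lattices

We can now apply singularity analysis [16]. The coefficient of $t^N$ is given by a Hankel integral over $\zeta=N\mu$, with measure $t_c^{-N}e^\zeta d\zeta/(2\pi iN)$. By (26),

$$
\Lambda=L-\ln\zeta-\frac{\ln\zeta}{L}+\cdots ,
$$

and each order in $1/L$ is a polynomial in $\ln\zeta$. Termwise integration gives complete asymptotic series. With $\Psi$ the digamma function, they begin

$$
\begin{aligned}
t_c^N[t^N]\,\eta^{a}&=\frac{e^{-aL}}{N\,\Gamma(-a)}\Big(1+\frac{a\Psi(-a)}L+\cdots\Big),\\
t_c^N[t^N]\,\Lambda^{-1}&=-\frac1{NL^2}\Big(1+\frac{1-2\gamma_E}{L}+\cdots\Big).
\end{aligned}\tag{27}
$$

By (18), (19) and (25), the leading singular parts of $S$, $U$ and $P$ are respectively

$$
-4\eta^{1/2},\qquad -3\pi^2/\Lambda,\qquad -4\pi(1+\sqrt2)\,\eta^{2/3}.
$$

The omitted singular terms are smaller by powers of $\eta$. Hence

$$
t_c^NS_N=\frac{1+\frac{1-\gamma_E-2\ln2}{2L}+\cdots}{\sqrt{2\pi}\,N^{3/2}L^{1/2}},\qquad
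t_c^NZ_N=\frac{3\pi^2}{N^3L^2}\Big(1+\frac{1-2\gamma_E}L+\cdots\Big), \tag{28}
$$

and

$$
t_c^NP_N\simeq\frac{2\pi(1+\sqrt2)}{3\,\Gamma(1/3)}\,N^{-5/3}L^{-2/3}.
$$

Substitution in (7) proves (4) and (5).

It remains to prove (6). Near $v=0$ put $\xi=2\alpha a/\epsilon$ and $b=8R_c\eta^{1/2}$. For bounded $\xi$, and up to relative errors $O(\eta^{1/3})$, equations (15) and (16) become

$$
m_+-m=b(\cosh\xi-1),\qquad \pi\varrho=\frac{b\tan\alpha}{2t_c}\sinh\xi .
$$

Thus $a_1^2=b\tan^2\alpha/(2t_c^2)$, $a_3/a_1=1/(4b)$ and $\psi\simeq\sqrt{2b/R}\,\sinh(\xi/2)$.

Near $v=\pi/2$ put $\xi'=\ell(v-\pi/2)$. There $m$ tends to a constant minus $4R_c\cosh(\xi'/4)/\cosh\xi'$, and $\varrho$ tends to a nonzero multiple of $\sinh(\xi'/4)/\cosh\xi'$. This endpoint is nondegenerate, so it contributes only terms smaller by powers of $\eta$.

Since $R_c^2=\pi t_c\cot\alpha$, the quantity that controls the divergence is

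$$
J:=\frac{\dot m_+^2}{2bR}\simeq\frac1{64\pi^2\eta}.
$$

Equation (22) gives $F_4\simeq\frac38J$. In (24) we have

$$
c_+^2\simeq J\Big(\frac{\epsilon}{2\alpha}\Big)^2,\qquad K_0(0,0)\simeq\frac1{24}\Big(\frac{2\alpha}{\epsilon}\Big)^2,\qquad K_h(0,0)=\frac1{4\sinh^2(h\epsilon/2)} .
$$

So $F_{22}(0)\simeq J/24$, and $F_{22}(h)\simeq J/(4\alpha^2h^2)$ for $h\neq0$. Summing over even $h$ gives, with relative error $O(1/\Lambda)$,

$$
\begin{aligned}
\sum_hF_{22}(h)&\simeq\Big(\frac1{24}+\frac{\pi^2}{48\alpha^2}\Big)J=\frac{41}{216}J,\\
\sum_h(-1)^{h/2}F_{22}(h)&\simeq\Big(\frac1{24}-\frac{\pi^2}{96\alpha^2}\Big)J=-\frac7{216}J .
\end{aligned}\tag{29}
$$

By (27), $t_c^NJ_N\simeq L/(8\pi^2)$.

We must check that other points of $|t|=t_c$ do not compete. The series $F_4$ and the two sums in (29) are algebraic over functions meromorphic in $q^{1/2}$. They therefore have at most finitely many further singularities on this circle, all algebraic.

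Each of the three series is dominated coefficientwise by $F_4$ or by $\sum_hF_{22}(h)$. These grow only as $\Lambda/\mu$ on the positive axis, so no further singularity is stronger than a simple pole. Each one contributes $O(t_c^{-N})$, which is a relative error $O(1/L)$.

Replacing the powers in (8) by falling factorials changes the moments by $O(N\langle M_1^2\rangle)$, which is negligible. Also $s_Cs_{C'}=(-1)^{h/2}$. Hence

$$
Z_N\langle M_1^4\rangle\simeq\Big(\frac38+\frac{41}{72}\Big)J_N=\frac{17}{18}J_N,\qquad
Z_N\langle M_1^2M_2^2\rangle\simeq\Big(\frac38+\frac{41-14}{216}\Big)J_N=\frac12J_N .
$$

Finally, (28) gives $J_NZ_N/S_N^2\simeq3\pi/4$. This proves (6).

## 4 Discussion

For this lattice, equation (4) confirms both the power and the logarithm conjectured in [6]. It also fixes the amplitude and the subleading terms, including the constant left undetermined there in the relation between $\mu$ and $\eta$. To first order the effective exponent is $\frac12+\frac3{2L}$, which is still about $0.60$ at $N=16384$. Lattices of this size would not show the exponent $1/2$ even at the exact critical temperature.

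The coupling of the species through gravity survives as $N\to\infty$. By (6), the correlation coefficient of $M_1^2$ and $M_2^2$ tends to

$$
\frac{9\pi-24}{17\pi-24}\approx0.145,
$$

and Binder's cumulant tends to $1-17\pi/72\approx0.258$. The species are independent on each lattice, so (6) also says that the susceptibility does not self-average. The relative variance of $\langle M_1^2\rangle_G$ over lattices tends to $3\pi/8-1$.

Equation (5) shows that gravity does more than dress two decoupled Ising models. It has the form (3) with $\Delta=1/3$, corresponding to $\Delta^0=1/9$ rather than $1/8$. Our interpretation, which is not part of the proof, is that the lattice generates the marginal coupling between the two energy operators and moves the theory along the Ashkin–Teller line. Kostov [8] noted the corresponding change of compactification radius in the six-vertex model.

The spin weight is constant along that line, which would explain why (4) agrees with the decoupled prediction. The usual scaling relations would then give the susceptibility exponent $\gamma=3/2$ on this lattice, in place of the value $1+1/\sqrt2$ used in [6]. The size of a marginal coupling is not universal, so the numbers in (5) and (6) may differ on triangulations.

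We have not treated the torus, temperatures away from the critical point, or the pure percolation exponents measured in [6]. The first two may be accessible by extending (13). Pure percolation clusters do not admit the decomposition of section 3.3, and they seem to require another method.

## References

1. V. Knizhnik, A. Polyakov and A. Zamolodchikov, Mod. Phys. Lett. A3 (1988) 819.
2. D. Boulatov and V. Kazakov, Phys. Lett. B186 (1987) 379.
3. I. Klebanov, *String theory in two dimensions*, hep-th/9108019.
4. E. Brézin and S. Hikami, Phys. Lett. B283 (1992) 203.
5. J. Ambjørn, B. Durhuus, T. Jónsson and G. Thorleifsson, Nucl. Phys. B398 (1993) 568.
6. M. Bowick, M. Falcioni, G. Harris and E. Marinari, Nucl. Phys. B419 (1994) 665, hep-th/9310136.
7. P. Zinn-Justin, *The six-vertex model on random lattices*, cond-mat/9909250.
8. I. Kostov, *Exact solution of the six-vertex model on a random lattice*, hep-th/9911023.
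9. A. Elvey Price and P. Zinn-Justin, *The six-vertex model on random planar maps revisited*, arXiv:2007.07928.
10. M. Bousquet-Mélou and A. Elvey Price, *Refined enumeration of planar Eulerian orientations*, arXiv:2503.15046.
11. F. Wegner, J. Phys. C5 (1972) L131; S. Wiseman and E. Domany, Phys. Rev. E48 (1993) 4080; A. Glazman and R. Peled, Electron. J. Probab. 28 (2023).
12. G. Borot, J. Bouttier and E. Guitter, J. Phys. A45 (2012) 045002.
13. A. Matytsin, Nucl. Phys. B411 (1994) 805.
14. G. Raney, Trans. Amer. Math. Soc. 94 (1960) 441.
15. B. Eynard, *Counting Surfaces* (Birkhäuser, 2016), chapter 3.
16. P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), chapter VI.
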